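\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Duals of locally convex function spaces by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Pennanen and Perkki\"o showed that a continuous linear functional on a locally convex function space splits uniquely into an element of the K\"othe dual, a purely finitely additive measure and a functional that vanishes on $L^\infty$. This paper gives a short, self-contained proof. A single pointwise inequality shows that the integrals of the truncations of a random variable converge and that the limit is linear. It applies directly to vector-valued measures, so neither a reduction to positive functionals nor an extension theorem is needed. The Yosida--Hewitt decomposition is proved along the way, and the deepest result quoted is the Radon--Nikodym theorem.
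\end{abstract}

\noindent\textbf{Keywords.} Locally convex function spaces, K\"othe dual, finitely additive measures, truncation
\newline
\newline
\noindent\textbf{AMS subject classification codes.} 46E30, 46A20, 28A25

\section{Introduction}

Spaces of random variables often carry continuous linear functionals that have no density. On $L^\infty$, these come from the purely finitely additive measures of Yosida and Hewitt~\cite{yh52}, while on an Orlicz space with a finite Young function, they come from functionals that vanish on $L^\infty$; see e.g.\ \cite{rr91}. Pennanen and Perkki\"o~\cite[Section~4]{pp22} proved that densities and these two kinds of functionals make up the whole dual whenever the topology is given by seminorms satisfying the axioms of Banach function spaces. Their theorem refines the classical splitting into an integral and a singular part; see \cite{zaa67}.

This paper gives a simpler proof of that theorem. As in \cite{pp22}, we restrict a functional to $L^\infty$, represent the restriction by a measure $m$ and subtract the $m$-integral. The work lies in making sense of that integral for unbounded functions. In \cite{pp22}, this takes a reduction to scalar functions, subadditivity of an auxiliary seminorm, its superadditivity for positive measures, positive and negative parts of both the measure and the integrand, and the Hahn--Banach theorem. We replace all of these by the observation that
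\[
|\bar v|\le\min\{\eta,\nu/2\}\quad\text{and}\quad|v|\le\eta1_{\{\eta>\nu\}}\qquad\text{imply}\qquad|\bar v+v/2|\le\eta.
\]
The other two ingredients of \cite{pp22} are the decomposition theory of \cite{yh52} and a pasting argument showing that both parts of $m$ are continuous. Here the first becomes a paragraph of exhaustion and the second a choice of test function.

Apart from \cite{pp22}, the closest work is that of Cassese~\cite[Theorem~1]{cas09}, which builds on Berti and Rigo~\cite{br00}. He uses truncation, and the integration theory of \cite[Chapter~III]{ds58}, to write a positive functional on a lattice of real functions as a finitely additive integral plus a functional vanishing on bounded functions. In the language of vector lattices, the integral is the minimal extension of a positive functional from an ideal; see \cite[Chapter~1]{ab06}. To reach the theorem by that route, one has to pass to coordinates, split each functional into continuous positive parts, apply \cite{yh52} and recover the sharp H\"older inequality after reassembling the pieces. The proof below needs no order on the dual. The exhaustion method is the classical one behind the Hahn decomposition (see e.g.\ \cite{hal50}), and no novelty is claimed for it.

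Section~\ref{sec:yh} decomposes functionals on $L^\infty$, and Section~\ref{sec:int} constructs the integral. Section~\ref{sec:main} states the theorem and completes its proof. Section~\ref{sec:ex} gives an example and Section~\ref{sec:ass} comments on the assumptions.

\section{Functionals on $L^\infty$}\label{sec:yh}

Fix a probability space $(\Omega,\F,P)$ and an arbitrary norm $|\cdot|$ on $\reals^n$ with dual norm $|\cdot|^*$. The elements of $L^1$ and $L^\infty$ are $\reals^n$-valued, and $\|u\|_{L^\infty}$ is the essential supremum of $|u|$. All subsets of $\Omega$ considered are measurable, and inequalities between random variables hold almost surely.

We write $\M^1$ for the space of finitely additive $m:\F\to\reals^n$ that vanish on $P$-null sets and satisfy
\[
\|m\|:=\sup\sum_i|m(D_i)|^*<\infty,
\]
where the supremum is over finite partitions $(D_i)$ of $\Omega$. For a simple function $u=\sum_ia_i1_{D_i}$, the integral $\int u\,dm:=\sum_ia_i\cdot m(D_i)$ is at most $\|m\|\|u\|_{L^\infty}$, so it extends to $L^\infty$ by density. Conversely, each continuous linear functional $\ell$ on $L^\infty$ is the integral with respect to exactly one $m\in\M^1$, given by $a\cdot m(A):=\ell(a1_A)$. Indeed, the two functionals agree on simple functions, and maximizing over $|a_i|\le1$ gives $\|m\|\le\|\ell\|$. For $y\in L^1$, the measure corresponding to $u\mapsto E[u\cdot y]$ is denoted by $yP$.

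As in \cite{pp22}, an $m^s\in\M^1$ is {\em singular}, or {\em purely finitely additive}, if there are decreasing sets $A^\nu$ with $P(A^\nu)\searrow0$ such that $m^s$ vanishes on all subsets of each $\Omega\setminus A^\nu$. In that case,
\begin{equation}\label{eq:sing}
\int u\,dm^s=\int u1_{A^\nu}\,dm^s\qquad\forall u\in L^\infty.
\end{equation}

\begin{theorem}[Yosida--Hewitt]\label{thm:yh}
Each $m\in\M^1$ can be written in exactly one way as $m=yP+m^s$ with $y\in L^1$ and $m^s$ singular.
\end{theorem}

\begin{proof}
Let $A^0:=\Omega$. Given $A^{\nu-1}$, take, by Zorn's lemma, a maximal (possibly empty) disjoint family of sets $D\subseteq A^{\nu-1}$ with $|m(D)|^*>\nu P(D)$, and let $A^\nu$ be its union. The members have positive probability, so the family is countable, and summing over it gives $P(A^\nu)\le\|m\|/\nu$. By maximality,
\[
|m(B)|^*\le\nu P(B)\qquad\forall B\subseteq A^{\nu-1}\setminus A^\nu.
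\]
On each of the disjoint sets $A^{\nu-1}\setminus A^\nu$, the measure $m$ is therefore countably additive and has a Radon--Nikodym density. These sets cover $\Omega$ up to a null set, so the densities define a random variable $y$ with $m(B)=E[1_By]$ whenever $B\subseteq\Omega\setminus A^\nu$ for some $\nu$. For each coordinate $j$,
\[
E[|y_j|1_{\Omega\setminus A^\nu}]=m_j(\{y_j>0\}\setminus A^\nu)-m_j(\{y_j<0\}\setminus A^\nu)
\]
is bounded in $\nu$. Thus $y\in L^1$, and $m^s:=m-yP$ is singular.

If $\tilde yP+\tilde m^s$ is a second decomposition, with associated sets $\tilde A^\nu$, then $y=\tilde y$ outside $A^\nu\cup\tilde A^\nu$ for every $\nu$. Hence $y=\tilde y$ and $m^s=\tilde m^s$.
\end{proof}

\section{Integration by truncation}\label{sec:int}

For $m\in\M^1$ and a real-valued random variable $\eta\ge0$, let
\[
r_m(\eta):=\sup_{v\in L^\infty}\left\{\int v\,dm\;\middle|\;|v|\le\eta\right\}.
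\]
When $n=1$, this is the Riesz--Kantorovich type expression used in the appendix of \cite{pp22}. The following lemma is the key to the proof.

\begin{lemma}\label{lem:trunc}
If $r_m(\eta)<\infty$, then $r_m(\eta1_{\{\eta>\nu\}})\to0$ as $\nu\to\infty$. Moreover, for every random variable $u$ with $|u|\le\eta$, the following limits exist in $\reals$ and agree:
\begin{equation}\label{eq:lim}
\lim_{\nu\to\infty}\int u1_{\{|u|\le\nu\}}\,dm=\lim_{\nu\to\infty}\int u1_{\{\eta\le\nu\}}\,dm.
\end{equation}
\end{lemma}

\begin{proof}
Given $\epsilon>0$, choose $\bar v\in L^\infty$ with $|\bar v|\le\eta$ and $\int\bar v\,dm\ge r_m(\eta)-\epsilon$. Let $\nu\ge2\|\bar v\|_{L^\infty}$ and let $v\in L^\infty$ satisfy $|v|\le\eta1_{\{\eta>\nu\}}$. Wherever $v\ne0$, we have $|\bar v|\le\eta/2$. Thus $|\bar v+v/2|\le\eta$ on all of $\Omega$, so
\[
r_m(\eta)-\epsilon+\frac12\int v\,dm\le\int(\bar v+v/2)\,dm\le r_m(\eta).
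\]
This shows that $r_m(\eta1_{\{\eta>\nu\}})\le2\epsilon$, which proves the first claim.

For $\mu\ge\nu$, we have $\{\eta\le\nu\}\subseteq\{|u|\le\mu\}$ and hence
\[
\left|\int u1_{\{|u|\le\mu\}}\,dm-\int u1_{\{\eta\le\nu\}}\,dm\right|\le r_m(\eta1_{\{\eta>\nu\}}).
\]
The first sequence in \eqref{eq:lim} is therefore Cauchy, and the second has the same limit.
\end{proof}

Whenever $r_m(|u|)<\infty$, we may now define
\begin{equation}\label{eq:def}
\int u\,dm:=\lim_{\nu\to\infty}\int u1_{\{|u|\le\nu\}}\,dm.
\end{equation}
This leaves the integral on $L^\infty$ unchanged and satisfies $|\int u\,dm|\le r_m(|u|)$. The next remark serves only to confirm that \eqref{eq:def} is the integral of \cite{pp22}.

\begin{remark}\label{rem:same}
In \cite[Section~3]{pp22}, the integral is extended from $L^\infty$ by continuity with respect to
\[
\rho_m(u):=\sup_{v\in L^\infty}\left\{\int v\,dm\;\middle|\;|v_j|\le|u_j|,\ j=1,\dots,n\right\}.
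\]
If $u\in L^1$ and $r_m(|u|)<\infty$, then $\rho_m(u)<\infty$, and every $\rho_m$-continuous extension takes the value \eqref{eq:def} at $u$.
\end{remark}

\begin{proof}
All norms on $\reals^n$ are equivalent, so there is a $\kappa$ such that $|v|\le\kappa|u|$ whenever $|v_j|\le|u_j|$ for all $j$. Thus $\rho_m\le\kappa r_m(|\cdot|)$, and Lemma~\ref{lem:trunc} gives $\rho_m(u-u1_{\{|u|\le\nu\}})\to0$.
\end{proof}

\section{Functionals on spaces of random variables}\label{sec:main}

We turn to the setting of \cite[Section~4]{pp22}. A nonempty family $\PP$ of sublinear symmetric functions $p:L^1\to[0,\infty]$ acts as a family of seminorms on
\[
\U:=\{u\in L^1\mid p(u)<\infty\ \forall p\in\PP\},
\]
and $\U^*$ denotes the dual of the resulting locally convex space. The standing assumptions are the following.
\begin{enumerate}[label=(A\arabic*),ref=(A\arabic*)]
\item\label{a1} The inclusion of $\U$ in $L^1$ is continuous.
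\item\label{a2} Each $p\in\PP$ is dominated by a multiple of $\|\cdot\|_{L^\infty}$.
\item\label{a3} If $u\in\U$, $u'\in L^1$ and $|u'|\le|u|$, then $p(u')\le p(u)$ for all $p\in\PP$.
\end{enumerate}
Two further conditions are imposed only where stated. In both, $(A^\nu)$ ranges over the decreasing sequences with $P(A^\nu)\searrow0$.
\begin{enumerate}[resume,label=(A\arabic*),ref=(A\arabic*)]
\item\label{a4} $u1_{A^\nu}\to0$ in $\U$ for each $u\in L^\infty$.
\item\label{a5} $u1_{A^\nu}\to0$ in $\U$ for each $u\in\U$.
\end{enumerate}
Adjoining to $\PP$ the maxima of its finite subfamilies affects neither $\U$, nor its topology, nor these conditions. We assume that this has been done. Such a convention is implicit in \cite{pp22}, and Section~\ref{sec:ass} shows that it is needed and that nothing is lost by it.

For $p\in\PP$ and $m\in\M^1$, let
\[
p^\circ(m):=\sup_{v\in L^\infty}\left\{\int v\,dm\;\middle|\;p(v)\le1\right\}.
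\]

\begin{lemma}\label{lem:cont}
Let $p^\circ(m)<\infty$ and write $m=yP+m^s$ as in Theorem~\ref{thm:yh}.
\begin{enumerate}
\item The integral \eqref{eq:def} is defined and linear on $\U$, and $|\int u\,dm|\le p(u)p^\circ(m)$.
\item Both $p^\circ(yP)$ and $p^\circ(m^s)$ are finite. For all $u\in\U$,
\[
E|u\cdot y|\le p(u)p^\circ(m)\quad\text{and}\quad\int u\,dm=E[u\cdot y]+\int u\,dm^s.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By homogeneity, $\int v\,dm\le p(v)p^\circ(m)$ on $L^\infty$, so \ref{a3} gives
\[
r_m(|u|)\le p(u)p^\circ(m)\qquad\forall u\in\U.
\]
Thus the integral is defined on $\U$ and obeys the stated bound. Given $u^1,\dots,u^k\in\U$, let $\eta:=\sum_i|u^i|$. For a unit vector $e\in\reals^n$, we have $\eta e=\sum_i|u^i|e\in\U$ by \ref{a3}, so $r_m(\eta)<\infty$. The integrals of all the $u^i$ are then given by the right side of \eqref{eq:lim} with the same $\eta$. That expression is linear in $u$, which proves 1.

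Let $u\in\U$, let $A^\nu$ be the sets associated with $m^s$, and put $B^\nu:=\{|u|\le\nu\}\setminus A^\nu$. By \eqref{eq:sing},
\[
E[|u\cdot y|1_{B^\nu}]=\int\sign(u\cdot y)\,u1_{B^\nu}\,dm\le r_m(|u|),
\]
so $E|u\cdot y|\le p(u)p^\circ(m)$ by monotone convergence. It follows that $p^\circ(yP)\le p^\circ(m)$ and $p^\circ(m^s)\le2p^\circ(m)$. The identity in 2 holds for the truncations $u1_{\{|u|\le\nu\}}$, and it passes to $u$ by \eqref{eq:def} and dominated convergence.
\end{proof}

Define
\begin{align*}
\M&:=\{m\in\M^1\mid p^\circ(m)<\infty\text{ for some }p\in\PP\},\\
\Y&:=\{y\in L^1\mid yP\in\M\},\\
\M^s&:=\{m\in\M\mid m\text{ is singular}\},\\
(L^\infty)^\perp&:=\{w\in\U^*\mid w=0\text{ on }L^\infty\}.
\end{align*}
These are linear spaces, since $\PP$ is closed under finite maxima. We can now prove the main theorem of \cite{pp22}.

\begin{theorem}[Pennanen--Perkki\"o]\label{thm:main}
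The formula
\begin{equation}\label{eq:rep}
\langle u,u^*\rangle=E[u\cdot y]+\int u\,dm^s+\langle u,w\rangle\qquad\forall u\in\U
\end{equation}
is a one-to-one correspondence between the functionals $u^*\in\U^*$ and the triples $(y,m^s,w)\in\Y\times\M^s\times(L^\infty)^\perp$. In short,
\[
\U^*=\Y\oplus\M^s\oplus(L^\infty)^\perp.
\]
Furthermore:
\begin{enumerate}
\item $\int u\,dm\le p(u)p^\circ(m)$ for all $u\in\U$, $m\in\M$ and $p\in\PP$, the right side being read as $+\infty$ if $p^\circ(m)=+\infty$.
\item For $w\in(L^\infty)^\perp$ and $u\in\U$, the decreasing sets $A^\nu:=\{|u|>\nu\}$ satisfy $P(A^\nu)\searrow0$ and $\langle u,w\rangle=\langle u1_{A^\nu},w\rangle$ for all $\nu$.
\item \ref{a4} implies $\M^s=\{0\}$, and \ref{a5} implies $(L^\infty)^\perp=\{0\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:cont} gives 1. Applied to $yP$ and to $m^s$, it also shows that every triple defines an element of $\U^*$.

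Conversely, let $u^*\in\U^*$, so that $u^*\le\gamma p$ for some $p\in\PP$ and $\gamma>0$. By \ref{a2}, the restriction of $u^*$ to $L^\infty$ is norm continuous. It is thus the integral with respect to some $m\in\M^1$, and $p^\circ(m)\le\gamma$. By the first part of Lemma~\ref{lem:cont},
\begin{equation}\label{eq:w}
\langle u,w\rangle:=\langle u,u^*\rangle-\int u\,dm=\lim_{\nu\to\infty}\langle u1_{\{|u|>\nu\}},u^*\rangle
\end{equation}
defines a $w\in(L^\infty)^\perp$, and the second part gives \eqref{eq:rep} with $y\in\Y$ and $m^s\in\M^s$. Any representation \eqref{eq:rep} reduces on $L^\infty$ to $m=yP+m^s$. By Theorem~\ref{thm:yh}, this determines $y$ and $m^s$, and with them $w$.

Claim 2 holds because $u-u1_{A^\nu}$ is bounded. To get 3, let $\nu\to\infty$ in \eqref{eq:sing} and in 2, using the continuity on $\U$ of the $m^s$-integral and of $w$, respectively.
\end{proof}

Formula \eqref{eq:w} expresses the third component directly in terms of $u^*$. Together with \ref{a3}, it shows that $u^*\le\gamma p$ implies $w\le\gamma p$.

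\section{An example}\label{sec:ex}

The two kinds of singular functionals can occur in the same space, and \eqref{eq:w} tells them apart.

\begin{example}[A weighted sequence space]
Let $n=1$, $\Omega=\{1,2,\dots\}$ and $P(\{k\})=2^{-k}$. Put $a(k):=1$ for odd $k$ and $a(k):=k$ for even $k$, and let $\PP$ consist of $p(u):=\sup_k|u(k)|/a(k)$. Let $\langle u,u^*\rangle$ be the limit of $u(k)/a(k)$ along a free ultrafilter. Then $u^*$ is a nonzero element of $\M^s$ if the ultrafilter contains the set of odd numbers, and of $(L^\infty)^\perp$ otherwise.
\end{example}

\begin{proof}
Since $1\le a\in L^1$, conditions \ref{a1}--\ref{a3} hold. We have $u^*\le p$ and $\langle a,u^*\rangle=1$. In the first case, $u1_{\{|u|>\nu\}}$ vanishes at the odd numbers once $\nu\ge p(u)$, so $w=0$ by \eqref{eq:w}. The measure $m$ vanishes on finite sets, so it is singular. In the second case, the ultrafilter contains the set of even numbers, along which $u(k)/a(k)\to0$ for every bounded $u$.
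\end{proof}

\section{On the role of the assumptions}\label{sec:ass}

Condition \ref{a1} was never used. Nor was the norm on $\reals^n$ required to be monotone in the absolute values of the coordinates. This is because the truncations in \eqref{eq:def} multiply $u$ by a scalar, so that \ref{a3} applies to them for any norm.

The convention on finite maxima leaves $\M$ unchanged if the original family is directed, for example a singleton or an increasing sequence. It enters \cite{pp22} where a continuous functional is bounded by a multiple of a single $p\in\PP$, and the theorem can fail without it.

\begin{example}
Let $n=1$, let $P$ be uniform on $\Omega=\{1,2\}$ and let $p_i(u):=|u(i)|$. The family $\{p_1,p_2\}$ satisfies \ref{a1}--\ref{a5}, but $\dom p_i^\circ$ consists of the multiples of the point mass at $i$. The continuous functional $u\mapsto Eu$ thus lies in neither $\dom p_1^\circ$ nor $\dom p_2^\circ$.
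\end{example}

In general, let $\Y_0\subseteq\Y$ and $\M_0^s\subseteq\M^s$ be the sets defined by the original family, before maxima are adjoined. By the uniqueness in Theorem~\ref{thm:main}, the identity $\U^*=\Y_0+\M_0^s+(L^\infty)^\perp$ holds if and only if $\Y_0=\Y$ and $\M_0^s=\M^s$. Hence, whenever the decomposition is valid without the convention, it is the one proved above.

\end{document}
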